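\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\mf}{\mathit{mf}}
\newcommand{\sfn}{\mathit{sf}}
\newcommand{\bC}{\mathbf C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bV}{\mathbf V}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}

\begin{document}

\title[Rationality of blocks of quasi-simple groups]{A short proof of the rationality bound for blocks of quasi-simple finite groups}
\author{Claude}
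\date{Autonomous unpublished manuscript}

\begin{abstract}
Farrell and Kessar proved that a block of a quasi-simple finite group with defect group $D$ has Morita Frobenius number at most $4$ and strong Frobenius number at most $4|D|^2!$. We give a short proof of their theorem. It treats all groups of Lie type in non-defining characteristic together, and it uses no parametrisation of blocks and no character tables of covering groups.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

Fix a prime $\ell$ and a complete discrete valuation ring $\cO$ of characteristic zero with maximal ideal $\ell\cO$, residue field $k=\overline\FF_\ell$ and field of fractions $K$. Our aim is a short proof of the following theorem of Farrell and Kessar \cite[Theorem 1.1]{FK}. The invariants in it are defined in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:main}
For every quasi-simple finite group $G$ and every block algebra $B$ of $\cO G$ with defect group $D$, we have
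\begin{enumerate}[\rm(i)]
\item $\mf(k\otimes_\cO B)\le \mf(B)\le 4$;
\item $\sfn(B)\le 4|D|^2!$.
\end{enumerate}
\end{thm}

These invariants arise from Donovan's conjecture. Kessar \cite{K} showed that the conjecture amounts to bounding Cartan invariants and Morita Frobenius numbers in terms of the defect. Strong Frobenius numbers occur in Eaton and Livesey's reduction of its abelian defect case \cite{EL}. Proofs of the conjecture have recently been announced \cite{OAI}. The conjecture yields only bounds depending on $\ell$ and $|D|$, and we make no use of it.

Many blocks of quasi-simple groups were treated over $k$ by Farrell \cite{F}. The proof in \cite{FK} builds on that paper and on the Morita equivalence of Bonnaf\'e, Dat and Rouquier \cite{BDR}, and then proceeds type by type. It draws on the parametrisation of blocks by $e$-cuspidal pairs, for bad as well as good primes, on the character fields of unipotent characters, on the structure of cyclic and Klein four blocks, on the lifting of splendid Rickard complexes, and on computer calculations for $E_8$ and for covering groups. We keep the Morita equivalence and need none of these other ingredients. Three observations replace them.

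\begin{enumerate}[(1)]
\item It is enough to bound the length of a Galois orbit of characters; the blocks need not be identified. After a twist by a linear character, a small power of the Frobenius automorphism preserves uniform projections, and few characters share a uniform projection. The product of the two resulting numbers is at most $2\cdot 2$, $1\cdot 4$ or $4\cdot 1$. This covers unipotent blocks, the isolated blocks of $E_8$, and the Suzuki and Ree groups along with all other cases.
\item In type $D$, where component groups can be non-cyclic, taking a norm in a torus shows that the older equivalence of Bonnaf\'e and Rouquier \cite{BR} suffices.
\item The Frobenius automorphism acts on a block idempotent through the $\ell$-th power map on conjugacy classes. This settles the remaining groups from information about classes alone. For a finite list of simple groups we quote that information from the Atlas \cite{Atlas}.
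\end{enumerate}

Several steps follow earlier work. Uniform projections were used to prove rationality of unipotent characters by Lusztig \cite{Lu02}. The twist by a linear character and the Clifford theory in Proposition~\ref{prop:cross} come from \cite[Sections 3 and 4]{FK}, where uniform projections are used for centralisers of classical type. The exact Galois action on Jordan decomposition, which we do not need, is in \cite{SV}. The use of a field automorphism in defining characteristic is from \cite[Theorem 4.1]{F}, and Proposition~\ref{prop:sf} is a variant of \cite[Proposition 2.3]{EL}. We do not pursue the sharper bounds for particular families in \cite[Theorem 8.1]{FK}.

Section~\ref{sec:prelim} reduces (ii) to (i) and relates blocks to power maps. Sections~\ref{sec:series} and~\ref{sec:BDR} prepare for the groups of Lie type, which are treated in Section~\ref{sec:Lie}. Section~\ref{sec:small} deals with the other groups, and Section~\ref{sec:proof} completes the proof.

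\section{Preliminaries}\label{sec:prelim}

\subsection{Frobenius twists of blocks}
Let $\sigma$ be the automorphism of $\cO$ lifting the $\ell$-th power map of $k$. It raises each $\ell'$-root of unity to its $\ell$-th power. The cyclotomic polynomials of $\ell$-power index are irreducible over $K$, so we may extend $\sigma$ to an algebraic closure $\bar K$ in such a way that it fixes all roots of unity of $\ell$-power order.

Let $G$ be a finite group. Characters take values in $\bar K$, and a block is a primitive central idempotent. We let $\sigma$ act on character values and on the coefficients of elements of $\cO G$. Then $\Irr(\sigma(b))=\{{}^\sigma\chi\mid \chi\in\Irr(b)\}$ for every block $b$.

\begin{defi}
Let $B=\cO Gb$ be a block algebra, and put $B_m=\cO G\sigma^m(b)$. The \emph{Morita Frobenius number} $\mf(B)$ is the least $m\ge1$ for which $B$ and $B_m$ are Morita equivalent over $\cO$. The number $\mf(k\otimes_\cO B)$ is defined likewise over $k$. The \emph{strong Frobenius number} $\sfn(B)$ is the least $m\ge1$ for which some $\cO$-algebra isomorphism $B\to B_m$ induces the map $\chi\mapsto{}^{\sigma^m}\chi$ on $\Irr(b)$.
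\end{defi}

Reduction modulo $\ell$ gives $\mf(k\otimes_\cO B)\le\mf(B)$. Since $B_m$ is isomorphic to $B$ with its scalar action twisted, $\mf(B)$ depends only on the $\cO$-algebra $B$.

Morita equivalences can also be twisted. Suppose that a bimodule induces a Morita equivalence between $\cO Gb$ and $\cO Hc$ matching $\chi$ with $\psi$. Composing both actions with $\sigma^{-m}$ gives a Morita equivalence between $\cO G\sigma^m(b)$ and $\cO H\sigma^m(c)$ matching ${}^{\sigma^m}\chi$ with ${}^{\sigma^m}\psi$.

\begin{prop}\label{prop:sf}
If $B=\cO Gb$ has defect group $D$, then $\sfn(B)\le \mf(B)\,|D|^2!$.
\end{prop}

\begin{proof}
Put $m=\mf(B)$. A Morita equivalence from $B$ to $B_m$ acts on characters by $\chi\mapsto{}^{\sigma^m}(\pi\chi)$ for some permutation $\pi$ of $\Irr(b)$. Let $n$ be the order of $\pi$. The Brauer--Feit bound $|\Irr(b)|\le|D|^2$ \cite{BF} gives $n\le |D|^2!$.

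Compose the equivalence with its twists by $\sigma^m,\dots,\sigma^{(n-1)m}$. The result is an equivalence from $B$ to $B_{nm}$ inducing $\chi\mapsto{}^{\sigma^{nm}}\chi$. It preserves degrees, and projective modules are determined by their characters, so it sends the regular module to the regular module. It is therefore induced by an algebra isomorphism.
\end{proof}

\subsection{Block idempotents and power maps}

\begin{lem}\label{lem:power}
Let $b=\sum_g b_gg$ be a block of $\cO G$ with defect group $D$.
\begin{enumerate}[\rm(i)]
\item We have $\sigma^m(b)=\sum_g b_{g^{\ell^m}}\,g$, where $g$ runs over the $\ell'$-elements of $G$.
\item If each $\ell'$-element $g\in C_G(D)$ is $G$-conjugate to $g^{\ell^m}$, then $\sigma^m(b)=b$.
\end{enumerate}
\end{lem}

\begin{proof}
Block idempotents are supported on $\ell'$-elements, and
\[b_g=|G|^{-1}\sum_{\chi\in\Irr(b)}\chi(1)\chi(g^{-1}).\]
For an $\ell'$-element $g$ we have $\sigma(\chi(g))=\chi(g^\ell)$, which gives (i). In (ii), the Brauer homomorphism $\Br_D$ therefore sends $b$ and $\sigma^m(b)$ to the same non-zero idempotent of $kC_G(D)$. Hence $b\,\sigma^m(b)\neq0$.
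\end{proof}

\section{Galois orbits in Lusztig series}\label{sec:series}

In Sections~\ref{sec:series}--\ref{sec:Lie}, $\bG$ is a simple, simply connected algebraic group over $\overline\FF_p$ and $F$ is a Steinberg endomorphism, so Suzuki and Ree groups are allowed. The dual group $\bG^*$ is adjoint, and its Steinberg endomorphism is also written $F$. Except in Proposition~\ref{prop:defining} we assume $p\ne\ell$.

Let $\bH$ be any connected reductive group with a Steinberg endomorphism $F$. For semisimple $t\in\bH^{*F}$, the Lusztig series $\cE(\bH^F,t)$ consists of the irreducible constituents of the $R_\bT^\bH(\theta)$ for which $(\bT,\theta)$ is dual to a pair $(\bT^*,t)$. Each $z\in Z(\bH^*)^F$ defines a linear character $\hat z$ of $\bH^F$. Its restriction to $\bT^F$ is dual to $z$, and $\hat z\,R_\bT^\bH(\theta)=R_\bT^\bH(\hat z\theta)$ \cite[Proposition 13.30]{DM}.

The \emph{uniform projection} of a character is its orthogonal projection onto the span of all $R_\bT^\bH(\theta)$. Let $u(\bH)$ be the largest number of unipotent characters of $\bH^F$ with a common uniform projection. This number is unchanged on passing to the adjoint group.

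\begin{lem}\label{lem:fibres}
Let $\bH=C^\circ_{\bG^*}(t)$ with $t\in\bG^{*F}$ semisimple. Then $u(\bH)\le4$, and $u(\bH)\le 2$ if $t\ne1$. If all components of $\bH$ have type $A$, then $u(\bH)=1$.
\end{lem}

\begin{proof}
After passing to the adjoint group, $\bH^F$ is a direct product with one factor for each $F$-orbit of components. Unipotent characters and their uniform projections decompose as products. Thus equal projections are proportional on each factor.

On a factor of classical type, including ${}^3D_4$ but excluding ${}^2B_2$, distinct unipotent characters have distinct projections \cite[Proposition 6.3]{DM90}. These projections are not even proportional. Indeed, by \cite[Theorem 4.23]{Lu} they are orthogonal for different families and have equal norms within a family, and their values at $1$ are positive.

At most one other factor occurs, since the roots of $\bH$ form a closed subsystem of an irreducible root system (and $B_2\times B_2$ is not closed in $F_4$). On this factor the projections must then be equal, and so must the degree polynomials. In the lists for the exceptional, Suzuki and Ree groups \cite[Section 13.9]{C}, a degree polynomial occurs at most twice, except for the one shared by the four characters $E_8[\zeta^i]$. Finally, $\bH$ has a component $E_8$ only if $t=1$.
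\end{proof}

\begin{lem}\label{lem:orbit}
Let $\bH$ have connected centre, and let $t\in\bH^{*F}$ be semisimple with $\ell'$-part $s$. Suppose that $z=s^{\ell^a-1}$ is central in $\bH^*$, where $a\ge1$. Then for each $\chi\in\cE(\bH^F,t)$ there are a positive integer $n\le u(C_{\bH^*}(t))$ and a power $\mu$ of $\hat z$ such that ${}^{\sigma^{an}}\chi=\mu\chi$.
\end{lem}

\begin{proof}
The map $\pi\colon\xi\mapsto\hat z^{-1}\cdot{}^{\sigma^a}\xi$ on virtual characters permutes $\Irr(\bH^F)$. Let $(\bT,\theta)$ be dual to $(\bT^*,t)$. Since $\sigma^a$ fixes the $\ell$-part of $\theta$ and raises its $\ell'$-part to the power $\ell^a$, we have ${}^{\sigma^a}\theta=\hat z\theta$. Deligne--Lusztig induction commutes with $\sigma$, because Lefschetz numbers are integers. Hence $\pi$ fixes $R_\bT^\bH(\theta)$. It follows that the members of the $\pi$-orbit of $\chi$ lie in $\cE(\bH^F,t)$ and have equal multiplicities in each such $R_\bT^\bH(\theta)$.

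Lusztig's Jordan decomposition is a bijection from $\cE(\bH^F,t)$ to the unipotent characters of $C_{\bH^*}(t)^F$. Up to a common sign, it takes multiplicities in $R_\bT^\bH(\theta)$ to multiplicities in $R_{\bT^*}^{C_{\bH^*}(t)}(1)$ (\cite[Theorem 4.23]{Lu}, \cite[Theorem 2.6.4]{GM}). So the orbit has length $n\le u(C_{\bH^*}(t))$. Since ${}^\sigma\hat z=\hat z^\ell$, the equation $\pi^n\chi=\chi$ gives the result.
\end{proof}

\section{The Bonnaf\'e--Dat--Rouquier reduction}\label{sec:BDR}

Fix a semisimple $\ell'$-element $s\in\bG^{*F}$, and put
\[\bC=C_{\bG^*}(s),\qquad A=\bC/\bC^\circ,\qquad \bS=Z(\bC^\circ)^\circ.\]
The group $A$ acts on the torus $\bS$. It embeds in $\Irr(Z(\bG))$, and its exponent divides the order of $s$ \cite[13.14, 13.15]{DM}. So $A$ is an $\ell'$-group, of order dividing $4$ in type $D$ and cyclic in all other types. Define an $F$-stable Levi subgroup of $\bG^*$ by
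\[\bL^*=\begin{cases} C_{\bG^*}\big((\bS^A)^\circ\big)&\text{if $\bG$ has type $D$,}\\ C_{\bG^*}(\bS)&\text{otherwise.}\end{cases}\]
In the first case $\bL^*$ contains $\bC$. In the second it is the smallest Levi subgroup containing $\bC^\circ$.

\begin{lem}\label{lem:24}
Either $s^{24}\in Z(\bL^*)$, or $\bG$ has type $E_8$, $s$ has order $5$ and $\bC$ has type $A_4\times A_4$.
\end{lem}

\begin{proof}
Put $\bM^*=C_{\bG^*}(\bS)$. As $\bG^*$ is adjoint, $Z(\bM^*)$ is connected, and hence equal to $\bS$. The element $s$ is isolated in $\bM^*$, that is, $\bC^\circ$ lies in no proper Levi subgroup of $\bM^*$. So its image in each simple factor of the adjoint group of $\bM^*$ is isolated. The order of an isolated element of an adjoint simple group is $1$ or a coefficient of the highest root \cite[Section 5]{B05}. These coefficients divide $2$ in classical types. They divide $12$ in all types, apart from the coefficient $5$ in $E_8$, which gives the stated exception. This proves the lemma outside type $D$.

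In type $D$ we obtain $s^2\in\bS$, and hence $s^2\in\bS^A$. The norm $\bS\to\bS^A$, $y\mapsto\prod_{\alpha\in A}\alpha(y)$, has connected image and sends $s^2$ to $s^{2|A|}$. Therefore $s^8\in(\bS^A)^\circ\le Z(\bL^*)$.
\end{proof}

Let $\bL$ be an $F$-stable Levi subgroup of $\bG$ dual to $\bL^*$. Define $\bL^F\le N\le N_{\bG^F}(\bL)$ by requiring that $N/\bL^F$ correspond under duality to $\bC^F\bL^*/\bL^*$. This quotient is a section of $A$ and is trivial in type $D$. Thus \emph{$N/\bL^F$ is always a cyclic $\ell'$-group}.

By \cite{BM}, the union of the series $\cE(\bG^F,t)$ for which $t$ has $\ell'$-part $s$ is a union of blocks. Let $e_s^\bG\in\cO\bG^F$ be the sum of these blocks, and define $e_s^\bL$ likewise. Choose a parabolic subgroup with Levi decomposition $\bL\bV$, and put
\[\bY=\{g\bV\in\bG/\bV\mid g^{-1}F(g)\in\bV F(\bV)\},\qquad M=H_c^{\dim\bY}(\bY,\cO)\,e_s^\bL.\]
Left and right multiplication make $M$ an $(\cO\bG^F,\cO\bL^F)$-bimodule.

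\begin{thm}[{\cite[Th\'eor\`eme 11.8]{BR}, \cite[Theorem 7.7]{BDR}}]\label{thm:BDR}
Let $\cO'$ be the valuation ring of a sufficiently large finite extension of $K$. Then $\cO'\otimes_\cO M$ extends to an $(\cO'\bG^F,\cO'N)$-bimodule $M'$ inducing a Morita equivalence between $\cO'\bG^Fe_s^\bG$ and $\cO'Ne_s^\bL$.
\end{thm}

Here \cite{BR} applies when $\bC\le\bL^*$, which includes type $D$ and the Suzuki and Ree groups. Otherwise $\bL^*$ is minimal over $\bC^\circ$ and $N/\bL^F$ is cyclic, so \cite{BDR} applies; see \cite[Theorem 2]{R} for the role of cyclicity.

\begin{lem}\label{lem:descent}
There is a Morita equivalence between $\cO\bG^Fe_s^\bG$ and $\cO Ne_s^\bL$ induced by a bimodule on which the left and right actions of $Z(\bG^F)$ agree.
\end{lem}

\begin{proof}
The two actions of $Z(\bG^F)=Z(\bG)^F$ agree on $\bY$, hence on $X=M\otimes_{\cO\bL^F}\cO N$. Since $\ell\nmid|N:\bL^F|$, the bimodule $M'$ is a direct summand of $\cO'\otimes_\cO X$. The rings $\cO$ and $\cO'$ have the same residue field, so extension of scalars keeps local endomorphism rings local. By the Krull--Schmidt theorem, $M'\cong\cO'\otimes_\cO X_0$ for a summand $X_0$ of $X$. As $\cO'$ is faithfully flat over $\cO$, the bimodule $X_0$ induces a Morita equivalence.
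\end{proof}

\section{Blocks of finite groups of Lie type}\label{sec:Lie}

\begin{prop}\label{prop:cross}
Suppose that $p\neq\ell$, and let $Z$ be a central $\ell$-subgroup of $\bG^F$. Every block algebra of $\cO(\bG^F/Z)$ has Morita Frobenius number at most $4$.
\end{prop}

\begin{proof}
Each block of $\bG^F/Z$ is the image of a block $b$ of $\bG^F$. Choose $s$ with $be_s^\bG=b$, and let $c$ be the block of $\cO N$ corresponding to $b$ under Lemma~\ref{lem:descent}. It suffices to find $1\le m\le4$ and an $\cO$-algebra automorphism of $\cO N$ which fixes $Z$ pointwise and sends $c$ to $\sigma^m(c)$. Indeed, Lemma~\ref{lem:descent} and its twist then give Morita equivalences
\[\cO\bG^Fb\ \sim\ \cO Nc\ \cong\ \cO N\sigma^m(c)\ \sim\ \cO\bG^F\sigma^m(b).\]
They commute with the action of $Z$, so they restrict to equivalences between the categories of modules on which $Z$ acts trivially.

Take $\psi\in\Irr(c)$ and an irreducible constituent $\chi$ of its restriction to $\bL^F$. Then $\chi\in\cE(\bL^F,t)$ for some $t$ with $\ell'$-part $s$. Put $\bH=C^\circ_{\bG^*}(t)$, so that $\bH\le\bC^\circ\le\bL^*$. Define $a$ by the following table, whose last row comes from Lemma~\ref{lem:fibres}.
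\[\begin{array}{c|ccc}
 & s=1 & \text{the exception in Lemma~\ref{lem:24}} & \text{all other }s\\ \hline
a & 1 & 4 & 2\\
u(\bH) & \le4 & 1 & \le2
\end{array}\]
Thus $a\,u(\bH)\le4$. Also $z=s^{\ell^a-1}$ lies in $Z(\bL^*)$, because every unit modulo a divisor of $24$ has square $1$ and every unit modulo $5$ has fourth power $1$.

Choose a regular embedding $\bG\le\widetilde\bG$, with $\widetilde\bG=\bG$ if $Z(\bG)=1$. The group $\widetilde\bL=\bL Z(\widetilde\bG)$ has connected centre, and the dual map $\widetilde\bL^*\to\bL^*$ is surjective with kernel a central torus. A character $\tilde\chi\in\Irr(\widetilde\bL^F)$ above $\chi$ lies in $\cE(\widetilde\bL^F,\tilde t)$ for some lift $\tilde t$ of $t$ \cite[Proposition 11.7]{B06}. If $\tilde s$ is the $\ell'$-part of $\tilde t$, then $\tilde s^{\ell^a-1}$ lifts $z$ and is therefore central. Moreover $C_{\widetilde\bL^*}(\tilde t)$ has the same adjoint group as $\bH$. Apply Lemma~\ref{lem:orbit} to $\tilde\chi$ and restrict to $\bL^F$. By Clifford's theorem,
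\begin{equation}\label{eq:chi}
{}^{\sigma^m}\chi=\mu\cdot{}^x\chi
\end{equation}
for some positive $m\le a\,u(\bH)\le4$, some power $\mu$ of $\hat z$ and some $x\in\widetilde\bL^F$.

The element $x$ centralises $Z$. It normalises $N$, since $[\widetilde\bL^F,N]\le\widetilde\bL^F\cap\bG=\bL^F$. The group $\bC^F$ centralises $z$, so by duality $\mu$ is $N$-stable. As $N/\bL^F$ is cyclic, $\mu$ extends to a linear character $\mu'$ of $N$. By \eqref{eq:chi}, the characters ${}^{\sigma^m}\psi$ and $\mu'\cdot{}^x\psi$ lie above a common irreducible character of $\bL^F$, so they differ by a linear character of $N/\bL^F$. Hence
\[{}^{\sigma^m}\psi=\nu\cdot{}^x\psi\]
for a linear character $\nu$ of $N$ extending $\mu$. Both $\mu$ and $N/\bL^F$ have order prime to $\ell$, and so does $\nu$. In particular $\nu$ takes values in $\cO$ and is trivial on $Z$. Conjugation by $x$, followed by the map $g\mapsto\nu(g)^{-1}g$ for $g\in N$, is the required automorphism of $\cO N$.
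\end{proof}

\begin{prop}\label{prop:defining}
If $p=\ell$, every block algebra of $\cO\bG^F$ has Morita Frobenius number~$1$.
\end{prop}

\begin{proof}
We may assume that $F$ commutes with the split Frobenius endomorphism $F_\ell$ over $\FF_\ell$, which then restricts to an automorphism of $\bG^F$. An $\ell'$-element $g\in\bG^F$ is semisimple, and $F_\ell$ is the $\ell$-th power map on a maximal torus. So $F_\ell(g)$ and $g^\ell$ are conjugate in $\bG$. Their centralisers are connected because $\bG$ is simply connected, so by the Lang--Steinberg theorem they are conjugate in $\bG^F$. Lemma~\ref{lem:power}(i) now shows that the automorphism $F_\ell$ of $\cO\bG^F$ sends $\sigma(b)$ to $b$ for every block $b$.
\end{proof}

\section{Alternating groups, sporadic groups and exceptional covers}\label{sec:small}

In this section $\sim$ denotes conjugacy. The next lemma lifts information about power maps to a central extension.

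\begin{lem}\label{lem:lift}
Let $G$ be a finite group whose centre has exponent dividing $e$, and let $g\in G$ have image $x$ in $G/Z(G)$. Suppose that $x\sim x^m$ and $x\sim x^i$, where $m\equiv1$ and $i\equiv-1\pmod e$. Then $g\sim g^{m^2}$.
\end{lem}

\begin{proof}
Write $g^m\sim gz$ and $g^i\sim gy$ with $y,z\in Z(G)$. Computing $g^{im}$ in both orders gives $gyz^{-1}\sim gyz$, so $g\sim gz^2$. Hence $g^{m^2}\sim g^mz\sim gz^2\sim g$.
\end{proof}

Let $\cS$ consist of the sporadic simple groups, the Tits group, and
\begin{gather*}
A_6,\ A_7,\ L_3(4),\ U_4(3),\ U_6(2),\ S_6(2),\ O_7(3),\ O_8^+(2),\\
G_2(3),\ G_2(4),\ F_4(2),\ {}^2E_6(2),\ Sz(8).
\end{gather*}
Their Schur multipliers have exponent dividing $12$, and the alternating groups outside $\cS$ have multiplier of order $2$.

\begin{lem}\label{lem:atlas}
Let $S$ be a simple group which is alternating or belongs to $\cS$, and let $e$ be the exponent of its Schur multiplier. Let $x\in S$, and suppose that $|C_S(x)|$ has a prime divisor not dividing the order of $x$. Then
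\begin{enumerate}[\rm(i)]
\item $x\sim x^{j^2}$ for every $j$ prime to $|S|$;
\item $x\sim x^i$ for some $i\equiv-1\pmod e$, unless $S$ is $Suz$ or $U_6(2)$ and $x$ lies in class $9A$ or $9B$.
\end{enumerate}
\end{lem}

\begin{proof}
In an alternating group, $x^j$ is the conjugate of $x$ by some permutation $y$, so $x^{j^2}$ is its conjugate by the even permutation $y^2$. Part (ii) holds with $i=1$ whenever $e\le2$. What remains concerns the groups in $\cS$, and is contained in the centraliser orders and algebraic conjugacies of classes recorded in \cite{Atlas}. The relevant entries are as follows.

The conclusion of (i) fails only for elements of the orders below (compare \cite{AD}). None of them satisfies the hypothesis on $C_S(x)$.
\[\begin{array}{c|ccccccc}
S & J_1 & J_3 & J_4 & Ly & O'N & Ru & Sz(8)\\ \hline
\text{order of }x & 19 & 9 & 31,37,43 & 31,67 & 19 & 14,26 & 7,13\\
|C_S(x)| & 19 & 27 & 31,37,43 & 31,67 & 19 & 28,52 & 7,13
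\end{array}\]

Let $\QQ(x)$ be the field generated by the character values at $x$. By Galois theory, the conclusion of (ii) holds if $\QQ(x)$ meets the $e$-th cyclotomic field in a real field. So it can fail only if $4\mid e$ and $\sqrt{-1}\in\QQ(x)$, or if $3\mid e$ and $\sqrt{-3}\in\QQ(x)$. The groups with $4\mid e$ are $M_{22}$, $L_3(4)$ and $U_4(3)$, and they have no class of the first kind. The groups with $3\mid e$ are these three together with
\[A_6,\ A_7,\ J_3,\ McL,\ Suz,\ O'N,\ Fi_{22},\ Fi_{24}',\ U_6(2),\ O_7(3),\ G_2(3),\ {}^2E_6(2).\]
Among their classes of the second kind, only $9A$ and $9B$ in $Suz$ and $U_6(2)$ satisfy the hypothesis on $C_S(x)$.
\end{proof}

\begin{prop}\label{prop:small}
Let $G$ be quasi-simple, with $S=G/Z(G)$ alternating or in $\cS$. Then $\mf(\cO Gb)\le4$ for every block $b$ of $\cO G$.
\end{prop}

\begin{proof}
Let $D$ be a defect group of $b$, and hence of $\sigma(b)$. If $D$ is central, both block algebras are matrix algebras over $\cO D$ (see \cite{P}), so $\mf(\cO Gb)=1$. Assume that $D$ is not central. By Lemma~\ref{lem:power}(ii), it suffices to show that $g\sim g^{\ell^4}$ for each $\ell'$-element $g\in C_G(D)$.

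The image $x$ of $g$ in $S$ is an $\ell'$-element, and $\ell$ divides $|C_S(x)|$, so Lemma~\ref{lem:atlas} applies. Choose $j$ prime to $6|G|$ with $g^j=g^\ell$. Then $j^2\equiv1\pmod{12}$. Outside the exceptions in Lemma~\ref{lem:atlas}(ii), Lemma~\ref{lem:lift} with $m=j^2$ gives $g\sim g^{j^4}=g^{\ell^4}$.

In the exceptional cases $x$ has order $9$ and lies in a subgroup $U_5(2)$ of $S$ \cite{Atlas}. This subgroup has trivial Schur multiplier, so its preimage in $G$ is $Z(G)\times SU_5(2)$. Write $g=zh$ accordingly. The eigenvalues of $h$ are permuted by $\lambda\mapsto\lambda^{-2}$, so $h\sim h^{-2}$. Since $j^4$ is a power of $-2$ modulo $9$ and $z^{j^4}=z$, we again have $g\sim g^{j^4}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:sf}, it is enough to prove that $\mf(B)\le4$. If $G/Z(G)$ is alternating or lies in $\cS$, this is Proposition~\ref{prop:small}. Otherwise, the classification of the finite simple groups and their Schur multipliers \cite[Section 6.1]{GLS} gives $G\cong\bG^F/Z$, with $\bG$ simple and simply connected in some characteristic $p$ and $Z\le Z(\bG^F)$. Here we regard $L_3(2)$ as $L_2(7)$ and $U_4(2)$ as $S_4(3)$.

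Let $Z_\ell$ be the Sylow $\ell$-subgroup of $Z$. As $Z/Z_\ell$ is an $\ell'$-group, $B$ is isomorphic to a block algebra of $\cO(\bG^F/Z_\ell)$. If $p\ne\ell$, Proposition~\ref{prop:cross} applies. If $p=\ell$, then $Z_\ell=1$ and Proposition~\ref{prop:defining} applies.
\end{proof}

\end{document}
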